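\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Hom}{{\rm Hom}\,}
\newcommand{\Res}{{\rm Res}\,}
\newcommand{\Mean}{{\rm Mean}\,}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On the classification of unitary quasi modules\\ for vertex operator algebras}
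\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li's problem of classifying irreducible quasi modules is studied for unitary quasi modules, with no group action or equivariance given in advance. For an affine vertex operator algebra, it is proved that the rotated currents on an irreducible unitary quasi module generate a direct sum of finite-dimensional simple Lie algebras and copies of $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$ and $\mathfrak{sp}_\infty$. Consequently every such quasi module comes from twisted affine Lie algebras and classical Lie algebras over quantum tori. A complete classification is obtained when the roots of the minimal polynomial are roots of unity. For the moonshine vertex operator algebra, and more generally for an indecomposable regular holomorphic vertex operator algebra with no weight one vectors, it is proved that every irreducible unitary quasi module comes from a twisted module.
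\end{abstract}

\section{Introduction}

On a module for a vertex algebra, the commutator of two vertex operators is supported on the diagonal $x_1=x_2$. In \cite{Li1}, Li introduced quasi modules, on which it may be supported on the zero set of any nonzero polynomial. He obtained examples from twisted affine Lie algebras, quantum Heisenberg algebras and quantum torus Lie algebras. He conjectured that twisted modules form a subcategory of quasi modules, and he raised the problem of classifying the irreducible quasi modules for a given vertex algebra \cite[Section 5]{Li1}.

The conjecture was proved in \cite{Li2}, using the change of variables of \cite{BDM}. Quasi modules that are equivariant for a prescribed group action have since been identified with restricted modules for many Lie algebras (see \cite{Li3}, \cite{LTW}, \cite{GLTW}, \cite{CLTW}, cf. \cite{GKK}). In these works the group action determines all the commutators. For a general quasi module, the vertex algebra determines only the part of a commutator that lies on the diagonal. The other parts are unknown fields, which may come with poles of any order (Remark \ref{rneeded}), and their commutators produce further unknown fields. To our knowledge, no classification has been available in this generality.

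In this paper we show that unitarity controls these unknown fields. A unitary quasi module (Definition \ref{dunitary}) is an $\N$-graded quasi module with an inner product, whose vertex operators are closed under adjoints and are distributions on the unit circle $S^1$. The roots of its minimal polynomial then lie on $S^1$. Our first result says that, for affine vertex operator algebras, Lie algebras of the twisted affine and quantum torus types are the only sources of such quasi modules.

\begin{thm}\label{taffine}
Let $\g$ be a finite-dimensional simple Lie algebra, let $W$ be a nontrivial irreducible unitary quasi $V_{\hat\g}(\ell,0)$-module, and let $\Gamma\subset S^1$ be a finitely generated group containing the roots of the minimal polynomial of $W$. Let $\G$ be the Lie algebra generated by the $\Gamma$-rotations of the currents of $\g$ (see Section 4).

{\rm (a)} $\G$ is a direct sum of simple ideals, which form finitely many $\Gamma$-orbits. If $\s_1,\dots,\s_r$ represent the orbits and $\Gamma_j$ is the stabilizer of $\s_j$, then $W$ is an irreducible module for the direct sum of the covariant algebras $\hat\s_j[\Gamma_j]$ defined in (\ref{ecov}).

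{\rm (b)} If $\Gamma_j$ is finite, then $\s_j$ is finite-dimensional and $\hat\s_j[\Gamma_j]$ is a twisted affine Lie algebra. If $\Gamma_j$ is infinite, then $\s_j$ is $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$ or $\mathfrak{sp}_\infty$, and $\hat\s_j[\Gamma_j]$ is a central extension of a Lie algebra of endomorphisms of a finitely generated module over a quantum torus.

{\rm (c)} If all the $\Gamma_j$ are finite, then $W$ is a tensor product of standard modules for the algebras $\hat\s_j[\Gamma_j]$.
\end{thm}

This gives a complete classification when the minimal polynomial divides some $x^T-1$ (Corollary \ref{cclass}). Our second result is a converse to Li's conjecture.

\begin{thm}\label{thol}
Let $V\ne\C$ be a regular vertex operator algebra of CFT type with $V_1=0$ whose only irreducible module is $V$. Assume that $V$ is not a tensor product of two vertex operator algebras different from $\C$. Then every irreducible unitary quasi $V$-module is obtained from the irreducible $g$-twisted $V$-module by the change of variable $x\mapsto x^T$, for a unique positive integer $T$ and a unique automorphism $g$ with $g^T=1$.
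\end{thm}

In particular, an irreducible unitary quasi module for the moonshine vertex operator algebra $V^\natural$ is determined by an integer and an element of the Monster.

These results do not solve Li's problem in full. They concern unitary quasi modules for two classes of vertex operator algebras. Moreover, when some $\Gamma_j$ is infinite, Theorem \ref{taffine} reduces the problem to the unitary modules for $\hat\s_j[\Gamma_j]$, which we do not classify. For the sine algebra see \cite{KR} and \cite{LTW}.

We now outline the proofs. A matrix coefficient of $[A(m),B(k-m)]$ is an exponential polynomial in $m$. By positivity, its terms off the diagonal cannot grow faster than the diagonal allows. This bounds the order of every pole and makes the leading coefficient a scalar, in the spirit of the L\"uscher--Mack theorem for local fields. Theorem \ref{thol} follows by comparing the tensor factorizations defined by $V$ and by a rotated copy of $V$. For Theorem \ref{taffine} we prove an energy bound, by a recursion similar to that of \cite{BSM}, and deduce that all iterated commutators of currents are currents. A short distance limit then shows that their Lie bracket is bounded. This allows us to use Schue's structure theory of $L^*$-algebras and the classification of finitary Lie algebras.

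The arrangement of the paper is the following. Section 2 contains the bound on poles. In Section 3 we construct the Lie algebra of currents. Theorems \ref{taffine} and \ref{thol} are proved in Sections 4 and 5.

\section{Unitary quasi modules and orders of poles}

In this section we define unitary quasi modules and bound the poles of their vertex operators. Let $V=\bigoplus_{h\in\N}V_h$ be a graded vertex algebra with $V_0=\C{\bf 1}$ and $\dim V_h<\infty$.

Let $W=\bigoplus_{N\in\N}W(N)$ be a graded vector space with $W(0)\neq 0$. A {\em homogeneous field} on $W$ is a sequence $A=(A(n))_{n\in\Z}$ of operators such that $A(n)W(N)\subset W(N-n)$. We set
$$A[x]=\sum_nA(n)x^{-n},\qquad (R_\alpha A)(n)=\alpha^nA(n)\quad(\alpha\in\C^\times).$$
We call $A$ {\em constant} if $A(n)=c\,\delta_{n,0}$ with $c\in\C$. A quasi $V$-module structure on $W$ is {\em graded} if each $v\in V_h$ satisfies $Y_W(v,x)=x^{-h}v[x]$ for a homogeneous field $(v(n))$, also denoted by $v$. This notation is extended linearly. Given a Hermitian form on $W$, an {\em adjoint} of $A$ is a homogeneous field $A^*$ with $\la A(n)w,w'\ra=\la w,A^*(-n)w'\ra$.

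\begin{de}\label{dunitary}
A graded quasi $V$-module $W$ is {\em unitary} if it has a positive definite Hermitian form for which the $W(N)$ are orthogonal and, for every $h\ge1$ and $v\in V_{\le h}$,

(U1) the field $v$ has an adjoint, which is the field of some $v^*\in V_{\le h}$;

(U2) $\|v(-m)w\|$ grows at most polynomially in $m$, for each $w\in W$.

\noindent
For an affine vertex algebra we impose these conditions only for $h=1$, and in that case $h=1$ in Lemma \ref{lmean} and Proposition \ref{ppole} below.
\end{de}

A unitary module for a unitary vertex operator algebra satisfies both conditions. {\em From now on $W$ is an irreducible unitary quasi $V$-module.}

We use the following results of \cite[Sections 3--5]{Li1}. Let $U$ be a maximal quasi local subspace of $\Hom(W,W((x)))$ containing $Y_W(V)$. Then $U$ is closed under products $a_{(\beta,j)}b$ with generating functions $\Y_\beta$, for $\beta\in\C^\times$, and under the substitutions $S_\beta a(x)=a(\beta x)$. It is a vertex algebra for the products $a_jb=a_{(1,j)}b$, the map $Y_W:V\to U$ is a homomorphism, and
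\begin{equation}\label{esub}
S_\beta(a_jb)=\beta^{j+1}(S_\beta a)_j(S_\beta b).
\end{equation}
If a nonzero polynomial in $x_1/x_2$ annihilates $[a(x_1),b(x_2)]$, then
\begin{equation}\label{eli}
[a(x_1),b(x_2)]=\sum_\beta\Res_{x_0}x_1^{-1}\delta\Big(\frac{\beta x_2+x_0}{x_1}\Big)\Y_\beta(a(x_2),x_0)b(x_2),
\end{equation}
where the sum is finite. By maximality, $U$ is also closed under multiplication by $x^{\pm1}$.

An {\em exponential polynomial} is a function on $\Z$ of the form $F(m)=\sum_{\alpha,j}\alpha^{-m}m^jc_{\alpha,j}$, where the sum is finite. We shall often use {\em Vandermonde inversion}: once the index set is fixed, each $c_{\alpha,j}$ is a linear combination of $F(p),\dots,F(p+s)$ for some fixed $s$, with coefficients independent of $F$. If only $j=0$ and $|\alpha|=1$ occur, these coefficients are bounded independently of $p$.

\begin{lem}\label{lcomm}
Let $A,B$ be homogeneous fields with $A[x],B[x]\in U$. There are unique homogeneous fields $C_{\alpha,j}=C_{\alpha,j}(A,B)$, almost all zero, such that
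\begin{equation}\label{ecomm}
[A(m),B(n)]=\sum_{\alpha\in\C^\times,\ j\ge0}\alpha^{-m}m^j\,C_{\alpha,j}(m+n).
\end{equation}
We have $C_{\alpha,j}[x]\in U$. If $a=x^{-h}A[x]$ and $b=x^{-h'}B[x]$, then
\begin{equation}\label{ediag}
\sum_jm^jC_{1,j}[x]=\sum_{j\ge0}\binom{m+h-1}{j}x^{h+h'-1-j}\,a_jb .
\end{equation}
\end{lem}

\begin{proof}
Quasi locality gives a nontrivial relation $\sum f_{rs}[A(m+r),B(n+s)]=0$ for all $m,n$. Terms with different $r+s$ shift the grading differently, so the polynomial $f$ may be taken homogeneous. Hence (\ref{eli}) applies, and it gives
$$[A(m),B[x]]=x^m\sum_{\beta,j}\binom{m+h-1}{j}\beta^{m+h-1-j}x^{h+h'-1-j}\,a_{(\beta,j)}b.$$
Put $\alpha=\beta^{-1}$ and expand in powers of $m$. Uniqueness and homogeneity follow by Vandermonde inversion.
\end{proof}

Let $\F$ be the space of homogeneous fields $A$ that have an adjoint and satisfy $A[x],A^*[x]\in U$. From (\ref{ecomm}) and Vandermonde inversion,
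\begin{equation}\label{eadj}
C_{\alpha,j}(A,B)=C_{1,j}(R_\alpha A,B),\qquad
C_{\alpha,j}(A,B)^*=(-1)^{j+1}C_{1/\bar\alpha,j}(A^*,B^*).
\end{equation}
Thus $\F$ is closed under the operations $C_{\alpha,j}$. It is also closed under $R_\alpha$ for $\alpha\in S^1$, and these operators commute with $*$.

Write $\Mean f=\lim_{N\to\infty}\frac1N\sum_{m=1}^Nf(m)$.

\begin{lem}\label{lexp}
Let $F(m)=\sum\alpha^{-m}m^jc_{\alpha,j}$ be a nonzero scalar exponential polynomial of polynomial growth on $\Z$, and let $d$ be the largest $j$ that occurs. Then only $\alpha\in S^1$ occur, and $F(m)$ is not $o(m^d)$ as $m\to+\infty$. If $F(m)\ge0$ for $m\gg0$ and $F(m)\le0$ for $m\ll0$, then $d$ is odd and $c_{1,d}>0$.
\end{lem}

\begin{proof}
If $\alpha$ occurs, a polynomial in the shift operator sends $F$ to $\alpha^{-m}$, so $|\alpha|=1$. Then $F(m)=m^d\tau(m)+O(|m|^{d-1})$, where $\tau(m)=\sum_\alpha\alpha^{-m}c_{\alpha,d}$ is not identically zero. As $\tau$ is almost periodic, each of its values is a limit of values along a sequence tending to $+\infty$, and also along one tending to $-\infty$. This proves the first assertion. Under the sign conditions it gives $\tau\ge0$ and $(-1)^d\tau\le0$ on $\Z$. Hence $d$ is odd. Since $\tau$ is bounded and $\Mean\tau^2>0$, we get $c_{1,d}=\Mean\tau>0$.
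\end{proof}

For $A\in\F$ and $w\in W$, the exponential polynomial
\begin{equation}\label{eF}
F_{A,w}(m)=\la[A^*(m),A(-m)]w,w\ra=\|A(-m)w\|^2-\|A^*(m)w\|^2
\end{equation}
satisfies the sign conditions, because modes of large index kill $w$. We say that $A\in\F$ has {\em order at most $h$} if, for each $w$, both $\|A(-m)w\|$ and $\|A^*(-m)w\|$ are $O(m^{h-1/2})$ as $m\to+\infty$.

\begin{lem}\label{lconst}
Let $K\in\F$. If $F_{K,w}=0$ for all $w$, then $K$ is constant. This is the case if $\|K(n)w\|$ and $\|K^*(n)w\|$ are bounded in $n$ for each $w$.
\end{lem}

\begin{proof}
A bounded $F_{K,w}$ vanishes by Lemma \ref{lexp}. If all $F_{K,w}$ vanish, then for each $w$ we have $K(-m)w=K^*(-m)w=0$ for $m\gg0$. So for $v\in V$ and $k\in\Z$, the exponential polynomial $[K(-m),v(k+m)]w$ vanishes for $m\gg0$, hence for all $m$. Therefore each $K(n)$ is an endomorphism of the quasi module $W$. Since $W$ is irreducible and of countable dimension, $K(n)$ is a scalar. This scalar is zero for $n\ne0$ by homogeneity.
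\end{proof}

\begin{lem}\label{lmean}
Let $v\in V_{\le h}$. Then $v$ has order at most $h$, and there is $\kappa_v\ge0$ such that $\Mean\big(m^{1-2h}\|v(-m)w\|^2\big)=\kappa_v\|w\|^2$ for all $w\in W$.
\end{lem}

\begin{proof}
For $u\in V_{\le h}$ we have $u_jv=0$ if $j\ge2h$, and $u_{2h-1}v\in\C{\bf 1}$. By (\ref{ediag}), the part of $F_{v,w}$ with $\alpha=1$ has degree at most $2h-1$, and its coefficient of $m^{2h-1}$ is $\kappa_v\|w\|^2$ with $\kappa_v$ independent of $w$. By (U2) and Lemma \ref{lexp}, no term of $F_{v,w}$ has higher degree. Both assertions follow.
\end{proof}

The main result of this section is:

\begin{prop}\label{ppole}
Let $v\in V_{\le h}$, let $B\in\F$ have order at most $h'$, where $h,h'\ge1$ are integers, and set $d=h+h'-1$. Then $C_{\alpha,j}(v,B)=0$ unless $|\alpha|=1$ and $j\le d$, and each $C_{\alpha,d}(v,B)$ is constant.
\end{prop}

\begin{proof}
Fix $k,w,w'$ and let $F(m)=\la[v(m),B(k-m)]w,w'\ra$. Then
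$$F(m)=\la B(k-m)w,v^*(-m)w'\ra\ \ (m\gg0),\qquad
F(m)=-\la v(m)w,B^*(m-k)w'\ra\ \ (m\ll0).$$
So $F(m)=O(|m|^d)$, and the first assertion follows from Lemma \ref{lexp}.

Let $K=C_{\alpha,d}(v,B)$ and $c_w=\limsup_m m^{1/2-h'}\|B(-m)w\|$. By the Cauchy--Schwarz inequality and Lemma \ref{lmean},
$$|\la K(k)w,w'\ra|=\big|\Mean\big(\alpha^mm^{-d}F(m)\big)\big|\le c_w\sqrt{\kappa_{v^*}}\,\|w'\|.$$
Hence $\|K(k)w\|\le c_w\sqrt{\kappa_{v^*}}$ for all $k$. By (\ref{eadj}) the same argument applies to $K^*$. Now use Lemma \ref{lconst}.
\end{proof}

\begin{rem}\label{rneeded}
Both (U1) and (U2) matter here. Let $M$ be a standard $\widehat{\mathfrak{sl}}_2$-module of level $k>0$. For real $q>1$, the fields $R_qa+R_{1/q}a$ make $M$ a quasi module of level $2k$. It satisfies (U1), but its minimal polynomial has the root $q^2$.

For a second example, take an odd polynomial $p$ and a Fock space $P$ with $[\varphi(m),\varphi(n)]=(-1)^mp(m)\delta_{m+n,0}$. The field $\varphi[x]$ generates a commutative vertex algebra $B$. Twist the quasi $V_{\widehat{\mathfrak{sl}}_2}(k,0)\otimes B$-module $M\otimes P$ by the automorphism $\exp((e\otimes\varphi)_0)$, which sends the Cartan current $H$ to $H-2e\otimes\varphi$. The result is a graded quasi $V_{\widehat{\mathfrak{sl}}_2}(k,0)$-module with a pole at $x_1=-x_2$ whose order grows with $\deg p$.
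\end{rem}

\section{The Lie algebra of currents}

In this section $V=V_{\hat\g}(\ell,0)$, where $\g$ is any finite-dimensional Lie algebra with an invariant symmetric form. We show that the currents of $\g$ generate a Lie algebra of fields of order at most $1$, and that its bracket is bounded. Let $\J_0$ be the space of fields of elements of $V_{\le1}$. The letters $c,c_1,c_2,\dots$ denote positive constants.

\begin{lem}\label{lenergy}
For $a\in\J_0$ there is $c$ such that $\|a(m)w\|\le c\sqrt m\,\|w\|$ whenever $m\ge1$, $w\in W(N)$ and $N\le3m$.
\end{lem}

\begin{proof}
We may assume that $a^*=a$. By Proposition \ref{ppole},
$$[a(m),a(-m)]=m\kappa(m)+P(m),\qquad P(m)=\sum_{\alpha\in S^1}\alpha^{-m}P_\alpha,$$
where $\kappa(m)$ is a bounded scalar exponential polynomial. The left side is a symmetric operator and is odd in $m$. By uniqueness of the coefficients, $P(m)$ is symmetric and $P_1=0$. If $m>N$, then $a(m)$ kills $W(N)$, so the left side is nonnegative on $W(N)$. Thus $P(m)\ge-c_1m$ on $W(N)$ for $m>N$.

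For $1\ne\alpha\in S^1$, choose $k\ge1$ with ${\rm Re}\,\alpha^k\le0$. The polynomial $1-2{\rm Re}(\alpha^k)x^k+x^{2k}$ has nonnegative coefficients and vanishes at $\alpha^{-1}$. Multiplying such polynomials, we get a relation
$$P(m)=-\sum_{i\ge1}p_iP(m+i)\qquad(m\in\Z)$$
with finitely many $p_i\ge0$. Hence $\|P(m)\|\le c_2m$ on $W(N)$ for $m>N$. Vandermonde inversion starting at $m=N+1$ gives $\|P_\alpha\|\le c_3(N+1)$ on $W(N)$. Therefore, for every $m\ge1$ and $w\in W(N)$,
$$\|a(-m)w\|^2\le\|a(m)w\|^2+c_4(m+N)\|w\|^2.$$
Let $b_N$ be the norm of $a(m)$ on $W(N)$. By adjointness, $b_{N+m}^2\le b_N^2+c_4(m+N)$. Since $b_N=0$ for $N<m$, at most three steps give the result.
\end{proof}

Let $\J$ be the smallest subspace of $\F$ that contains $\J_0$ and is stable under $R_\alpha$ and under $X\mapsto C_{\alpha,0}(a,X)$, for all $\alpha\in S^1$ and $a\in\J_0$. It is stable under $*$ by (\ref{eadj}).

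\begin{lem}\label{lorder}
Every element of $\J$ has order at most $1$.
\end{lem}

\begin{proof}
It suffices to show that if $a\in\J_0$ and $X\in\F$ has order at most $1$, then so do the fields $C_\alpha=C_{\alpha,0}(a,X)$. Let $w\in W(N)$ and $m\ge p>N$. Then $a(m)w=0$, and Proposition \ref{ppole} gives
$$a(m)X(-p-m)w=\sum_\alpha\alpha^{-m}C_\alpha(-p)w.$$
The vector $X(-p-m)w$ has degree at most $3m$ and norm $O(\sqrt m)$. By Lemma \ref{lenergy}, the left side has norm $O(m)$. Vandermonde inversion starting at $m=p$ gives $\|C_\alpha(-p)w\|=O(p)$. The same holds for $C_\alpha^*$ by (\ref{eadj}). So $F_{C_\alpha,w}$ has degree at most $2$. By Lemma \ref{lexp} it is zero or has odd degree, hence it is $O(|m|)$.
\end{proof}

\begin{prop}\label{plie}
The space $\J$ has a Lie bracket and an invariant symmetric bilinear form, both preserved by the $R_\alpha$ for $\alpha\in S^1$, such that
\begin{equation}\label{ecur}
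[X(m),Y(n)]=\sum_{\alpha\in S^1}\alpha^{-m}\Big([R_\alpha X,Y](m+n)+m\,(R_\alpha X,Y)\,\delta_{m+n,0}\Big),
\end{equation}
where $[R_\alpha X,Y]$ and $(R_\alpha X,Y)$ vanish for almost all $\alpha$. Constant fields are central and lie in the radical of the form. We have $[X,Y]^*=-[X^*,Y^*]$ and $(X^*,Y^*)=\overline{(X,Y)}$, and $(X^*,X)>0$ unless $X$ is constant.
\end{prop}

\begin{proof}
Call $X\in\J$ good if for every $Y\in\J$,
$$[X(m),Y(n)]=\sum_{\beta\in S^1}\beta^{-m}\big(Z_\beta(m+n)+m\kappa_\beta\delta_{m+n,0}\big)$$
with finitely many $Z_\beta\in\J$ and $\kappa_\beta\in\C$. The good elements form a subspace stable under the $R_\alpha$. It contains $\J_0$, by Lemma \ref{lorder} and Proposition \ref{ppole}.

Let $X$ be good, $a\in\J_0$ and $C=C_{\alpha,0}(a,X)$. By Vandermonde inversion, up to a scalar operator, $C(m)$ is a finite sum $\sum_i\gamma_i[a(i),X(m-i)]$ with $\gamma_i$ independent of $m$. Thus
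$$[C(m),Y(n)]=\sum_i\gamma_i\Big([a(i),[X(m-i),Y(n)]]-[X(m-i),[a(i),Y(n)]]\Big).$$
For fixed $i$ and $Z\in\J$, there is $Z'\in\J$ with $[a(i),Z(n)]=Z'(n+i)$ for all $n$, because $\J$ contains the constant fields. So the right side has the required form, and $C$ is good. Hence all elements of $\J$ are good.

Define $[X,Y]=Z_1$ and $(X,Y)=\kappa_1$. Then (\ref{ecur}) and the formulas involving $*$ follow from (\ref{eadj}). Replacing $X,Y$ by $R_\alpha X,R_\alpha Y$ multiplies the commutator by $\alpha^{m+n}$, which shows that $R_\alpha$ preserves the bracket and the form. Identify $X$ with $x^{-1}X[x]\in U$. By (\ref{ediag}),
$$X_0Y=[X,Y],\qquad X_1Y=(X,Y)1_W,\qquad X_jY=0\quad(j\ge2).$$
Skew symmetry in $U$ shows that the bracket is alternating and the form is symmetric. The Jacobi identity and invariance hold because $X_0$ is a derivation of $U$.

Finally, the coefficient of $m$ in the part of $F_{X,w}$ with $\alpha=1$ is $(X^*,X)\|w\|^2$. If $X$ is not constant, then some $F_{X,w}$ is nonzero by Lemma \ref{lconst}, and $(X^*,X)>0$ by Lemma \ref{lexp}.
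\end{proof}

Set $|X|=(X^*,X)^{1/2}$. The following estimate is the key to the structure of $\J$.

\begin{prop}\label{pbound}
If $X,Y\in\J$ satisfy $X^*=X$ and $Y^*=Y$, then $|[X,Y]|\le2|X||Y|$.
\end{prop}

\begin{proof}
For $w,w'\in W(0)$ and $X_i\in\J$, consider
$$\Phi=\la X_1[z_1]\cdots X_r[z_r]w,w'\ra.$$
The modes $X_1(m)$ with $m<0$ contribute zero. The mode $X_1(0)$ contributes an $(r-1)$-point series with $w'$ replaced by $X_1^*(0)w'$. The modes with $m>0$ can be moved to the right, where they kill $w$. By (\ref{ecur}),
$$\sum_{m>0}z_1^{-m}[X_1(m),X_j[z_j]]=\sum_\alpha\Big(\frac{u_\alpha}{1-u_\alpha}[R_\alpha X_1,X_j][z_j]+\frac{u_\alpha}{(1-u_\alpha)^2}(R_\alpha X_1,X_j)\Big),$$
where $u_\alpha=z_j/(\alpha z_1)$. By induction on $r$, the series $\Phi$ converges absolutely for $|z_1|>\dots>|z_r|>0$.

Put $z_i=e^{\epsilon s_i}$ with real $s_1>\dots>s_r$, write $s_{ij}=s_i-s_j$, and let $\epsilon\to0^+$. For $\alpha\ne1$ the two fractions stay bounded. For $\alpha=1$ they are asymptotic to $(\epsilon s_{1j})^{-1}$ and $(\epsilon s_{1j})^{-2}$. By induction, $\epsilon^r\Phi$ tends to $\la w,w'\ra\Psi(X_1,\dots,X_r)$, where $\Psi(\emptyset)=1$ and
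\begin{align*}
\Psi(X_1,\dots,X_r)=\sum_{j\ge2}\Big(&s_{1j}^{-1}\,\Psi(X_2,\dots,[X_1,X_j],\dots,X_r)\\
&+s_{1j}^{-2}(X_1,X_j)\,\Psi(X_2,\dots,\widehat{X_j},\dots,X_r)\Big).
\end{align*}
Here each entry keeps its own coordinate. In particular
$$\Psi(X_1)=0,\qquad\Psi(X_1,X_2)=\frac{(X_1,X_2)}{s_{12}^2},\qquad
\Psi(X_1,X_2,X_3)=\frac{([X_1,X_2],X_3)}{s_{12}s_{13}s_{23}}.$$

We may assume that $|X|=|Y|=1$ and $(X,Y)=0$. Let $Z=[X,Y]$ and $b=|Z|^2=-(Z,Z)$. The recursion gives
$$\Psi(Y,X,X,Y)=\frac1{s_{14}^2s_{23}^2}+\frac b{s_{12}s_{13}s_{24}s_{34}}.$$
Take a unit vector $w\in W(0)$. The adjoint of $X[z]$ is $X^*[1/\bar z]$, so the convergence above shows that
$$\xi=X[e^{-\epsilon}]\,Y[e^{-4\epsilon}]w\qquad\mbox{and}\qquad\eta=Z[e^{-2\epsilon}]w$$
lie in the Hilbert completion of $W$. Using the coordinates $(4,1,-1,-4)$, $(2,-2)$ and $(2,-1,-4)$, we obtain
$$\epsilon^4\|\xi\|^2\to\frac1{256}+\frac b{225},\qquad
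\epsilon^2\|\eta\|^2\to\frac b{16},\qquad
\epsilon^3\la\xi,\eta\ra\to\frac b{54}.$$
The Cauchy--Schwarz inequality gives $b\,\big(\frac4{729}-\frac1{225}\big)\le\frac1{256}$. Hence $b<4$.
\end{proof}

\section{Quasi modules for affine vertex operator algebras}

In this section we prove Theorem \ref{taffine}. We use two classical results.

A {\em Hilbert--Lie algebra} is a real Hilbert space with a continuous Lie bracket for which the inner product is invariant. By Schue's theorem \cite{S}, a separable Hilbert--Lie algebra is the Hilbert direct sum of its center and its simple closed ideals. Each of these ideals is finite-dimensional, or is the algebra $\mathfrak u_2(H)$ of skew-adjoint Hilbert--Schmidt operators on an infinite-dimensional real, complex or quaternionic Hilbert space $H$. An isometric automorphism of $\mathfrak u_2(H)$ is conjugation by a unitary operator or, in the complex case, possibly by an antiunitary one. Both statements can be found in \cite[Section 1]{N}.

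Second, let a perfect complex Lie algebra of finite rank operators act irreducibly on a space of countably infinite dimension. Then it is one of the simple algebras $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$, $\mathfrak{sp}_\infty$ acting on its natural or conatural module, provided the Lie algebra has countable dimension (\cite{B}, \cite{BS}).

Let $\g$, $W$ and $\Gamma$ be as in Theorem \ref{taffine}. Such a group $\Gamma$ exists by Proposition \ref{ppole}. Since $W$ is nontrivial, $\g$ embeds in $\J$ as a Lie subalgebra, and $\g=[\J_0,\J_0]$ is stable under $*$. Let $\G\subset\J$ be the Lie algebra generated by the $R_\alpha\g$ for $\alpha\in\Gamma$. It is perfect and has countable dimension. If $\alpha\notin\Gamma$, then $R_\alpha\G$ commutes with $\G$, and so is orthogonal to $\G$ by invariance. Thus for $X,Y\in\G$ the sum in (\ref{ecur}) runs over $\Gamma$.

\begin{prop}\label{pstructure}
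The Lie algebra $\G$ is an orthogonal direct sum of simple ideals. Each of them is finite-dimensional or is one of $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$, $\mathfrak{sp}_\infty$.
\end{prop}

\begin{proof}
Let $\bar\G$ be the image of $\G$ modulo constant fields. By Propositions \ref{plie} and \ref{pbound}, the completion of $\{X\in\bar\G\mid X^*=-X\}$ is a separable Hilbert--Lie algebra. Its center is orthogonal to all brackets, so it is zero. Let $\h_j$ be the complexified simple closed ideals, and let $\pi_j:\G\to\h_j$ be the projections.

Choose a basis $X,Y,Z$ of an $\mathfrak{su}_2$ in the compact form $\{a\in\g\mid a^*=-a\}$, with $[X,Y]=Z$ and its cyclic permutations. By invariance, $\pi_jX$, $\pi_jY$ and $\pi_jZ$ have a common norm $t_j$. Proposition \ref{pbound} extends to the completion and gives $t_j\le2t_j^2$. Since $\sum_jt_j^2<\infty$, almost all $t_j$ vanish. As $\g$ is simple, $\pi_j\g=0$ for almost all $j$.

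Suppose that $\h_j$ is infinite-dimensional. It acts topologically irreducibly, by Hilbert--Schmidt operators, on a complex Hilbert space $H_j$, namely $H$ or its complexification. Under $\pi_j\g$, the space $H_j$ is a Hilbert sum of finite-dimensional irreducible modules. The Casimir operator is compact, and its nonzero eigenvalues are bounded away from zero. So only finitely many summands are nontrivial, and $(\pi_j\g)H_j$ is finite-dimensional.

The same holds for each $R_\alpha\g$. Therefore finitely many of these algebras generate a finite-dimensional subalgebra of $\bar\G$. It is perfect and has a compact real form, so it is semisimple. The corresponding subalgebra of $\G$ is a perfect central extension of it, hence is isomorphic to it. So $\G=\bar\G$, and $\G$ is a directed union of $*$-stable finite-dimensional semisimple subalgebras $\kk$.

Put $\s_j=\pi_j\G$, which is dense in $\h_j$. If $\h_j$ is finite-dimensional, then $\s_j=\h_j$. Otherwise let $E_j=\s_jH_j$, and let $E'\ne0$ be a submodule of $E_j$. Then $E'$ is dense in $H_j$. The orthogonal projection onto the finite-dimensional space $(\pi_j\kk)H_j$ is a polynomial in the Casimir operator of $\kk$, so it preserves $E'$. By density, $(\pi_j\kk)H_j\subset E'$. Hence $E'=E_j$. It follows that $\s_j$ is $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$ or $\mathfrak{sp}_\infty$, with natural or conatural module $E_j$.

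In all cases $\s_j$ is simple and has a unique invariant form up to a scalar. If $\ker\pi_i=\ker\pi_j$ with $i\ne j$, then $|\pi_iX|$ and $|\pi_jX|$ are proportional on $\G$, contrary to density. So the $\ker\pi_j$ are distinct maximal ideals. Fix $j$, and take $X\in\G$ with $\pi_jX\ne0$ and with the least possible number of nonzero projections. Suppose that $\pi_iX\ne0$ for some $i\ne j$. Since $\pi_j(\ker\pi_i)=\s_j$, there is $Y\in\ker\pi_i$ with $\pi_j[X,Y]\ne0$, which contradicts minimality. Thus $X\in\s_j$. By simplicity $\s_j\subset\G$, and so $\G=\bigoplus_j\s_j$.
\end{proof}

Let $\s$ be an ideal of $\G$ stable under a subgroup $\Delta\subset\Gamma$. Following \cite{Li3}, the {\em covariant algebra} $\hat\s[\Delta]$ is the quotient of $\s\otimes\C[t,t^{-1}]\oplus\C{\bf k}$ by the linear relations $(R_\alpha X)t^n=\alpha^nXt^n$ for $\alpha\in\Delta$, with ${\bf k}$ central and
\begin{equation}\label{ecov}
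[Xt^m,Yt^n]=\sum_{\alpha\in\Delta}\alpha^{-m}\Big([R_\alpha X,Y]t^{m+n}+m(R_\alpha X,Y)\delta_{m+n,0}{\bf k}\Big).
\end{equation}
By a quantum torus we mean a twisted group algebra of a finitely generated abelian group. A standard module is an irreducible integrable highest weight module.

\begin{proof}[Proof of Theorem \ref{taffine}]
(a) The group $\Gamma$ permutes the simple ideals of $\G$. Every orbit contains one of the finitely many ideals on which $\g$ projects nontrivially, so there are finitely many orbits. By (\ref{ecur}), the assignments $Xt^n\mapsto X(n)$ and ${\bf k}\mapsto1$ define commuting actions of $\hat\s_1[\Gamma_1],\dots,\hat\s_r[\Gamma_r]$ on $W$. Since $(R_\alpha X)(n)=\alpha^nX(n)$, the sum of their images contains all the modes of $\g$. Hence $W$ is irreducible under the direct sum.

(b) Write $\s=\s_j$ and $\Delta=\Gamma_j$. The $\alpha\in\Gamma$ with $\pi_jR_\alpha\g\ne0$ lie in finitely many cosets of $\Delta$. So $\s$ is generated by the $\Delta$-translates of a finite-dimensional subspace. As $\G$ is locally finite, $\s$ is finite-dimensional if $\Delta$ is finite. Conversely, if $\s$ is finite-dimensional, then $[R_\alpha\s,\s]=0$ for almost all $\alpha$, so $\Delta$ is finite.

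Suppose that $|\Delta|=T$, and put $\zeta=e^{2\pi i/T}$ and $\sigma=R_\zeta$. Then $\hat\s[\Delta]$ is spanned by ${\bf k}$ and the $Xt^n$ with $\sigma X=\zeta^nX$. For two such elements, the $T$ terms in (\ref{ecov}) are equal. Hence $X\otimes t^{n/T}\mapsto T^{-1}Xt^n$ identifies the twisted affine algebra $\hat\s[\sigma]$ with $\hat\s[\Delta]$.

Suppose that $\Delta$ is infinite, and write $E=E_j$. We claim that for $X\in\s$ and $u\in E$ we have $(R_\alpha X)u=0$ for almost all $\alpha\in\Delta$. Choose a finite-dimensional simple subalgebra $\kk\subset\s$ such that $\kk E$ is an irreducible $\kk$-module containing $u$. Choose a finite-dimensional semisimple subalgebra $\kk'\subset\s$ containing $X$. For almost all $\alpha$, the algebra $R_\alpha\kk'$ commutes with $\kk$. It then acts on $\kk E$ by scalars, hence by zero. This proves the claim. By (\ref{ecov}), the formulas
$$Xt^n\mapsto\sum_{\alpha\in\Delta}\alpha^{-n}R_\alpha X\otimes t^n,\qquad{\bf k}\mapsto0$$
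define a representation of $\hat\s[\Delta]$ on $E\otimes\C[t,t^{-1}]$. The form on $\s$ is a multiple of the trace form, so (\ref{ecov}) also shows that the kernel is central.

On a subgroup $\Delta^+$ of index at most $2$, each $R_\beta$ is conjugation by a complex linear unitary operator $U_\beta$ on $H_j$. These operators preserve $E$ and form a projective representation of $\Delta^+$. Define
$$\tilde U_\beta(u\otimes t^k)=\beta^{-k}U_\beta u\otimes t^k,\qquad\mbox{so that}\quad\tilde U_\beta\,t=\beta^{-1}t\,\tilde U_\beta.$$
The $\tilde U_\beta$ and $t^{\pm1}$ define an action of a twisted group algebra of $\Delta^+\times\Z$, which commutes with $\hat\s[\Delta]$. The space $E$ is the sum of the finite-dimensional spaces $(\pi_jR_\alpha\g)H_j$, which form finitely many $\Delta^+$-orbits. So $E\otimes\C[t,t^{-1}]$ is finitely generated over this quantum torus.

(c) The space $W(0)$ is irreducible under the degree zero part of $\bigoplus_j\hat\s_j[\Gamma_j]$. This part is a finite-dimensional reductive Lie algebra, with a compact form acting by skew-symmetric operators. Its center and the Casimir operator of its derived algebra act by scalars. Hence the action is bounded, and the completion of $W(0)$ is a Hilbert sum of finite-dimensional irreducible modules of finitely many types. So the image of the enveloping algebra is finite-dimensional, and $\dim W(0)<\infty$. Therefore $W$ is a highest weight module. By positivity of the form on $\G$, the anti-involution $Xt^n\mapsto X^*t^{-n}$ sends each Chevalley generator $e_i$ to a positive multiple of $f_i$. Unitarity for the corresponding copies of $\mathfrak{sl}_2$ makes the highest weight dominant integral. Thus $W$ is a tensor product of standard modules.
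\end{proof}

Fix a positive integer $T$ and let $\mu_T$ be the group of $T$th roots of unity. A {\em $T$-datum} $(\G,\sigma,\iota,M)$ consists of:
\begin{itemize}
\item a finite-dimensional semisimple Lie algebra $\G$ with an invariant symmetric form, and an isometric automorphism $\sigma$ with $\sigma^T=1$, through which $e^{2\pi i/T}\in\mu_T$ acts;
\item an embedding $\iota:\g\to\G$ that pulls the form back to $\ell$ times the form of $\g$, such that the $\sigma^i\iota(\g)$ generate $\G$;
\item a standard $\hat\G[\mu_T]$-module $M$ on which ${\bf k}=1$.
\end{itemize}
We require the form to be negative definite on some $\sigma$-stable real form of $\G$ whose conjugation preserves $\iota(\g)$.

\begin{coro}\label{cclass}
The isomorphism classes of nontrivial irreducible unitary quasi $V_{\hat\g}(\ell,0)$-modules whose minimal polynomial divides $x^T-1$ correspond bijectively to the isomorphism classes of $T$-data. The quasi module attached to a datum is $M$, with $a(n)$ acting as $\iota(a)t^n$.
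\end{coro}

\begin{proof}
Theorem \ref{taffine} with $\Gamma=\mu_T$ attaches a datum to $W$. It depends only on the operators $a(n)$, and it determines them.

Conversely, let a datum be given. The fields of $\G$ on $M$ satisfy (\ref{ecur}). As in \cite[Section 7]{Li1}, $M$ is a quasi module for the affine vertex algebra of $\G$, and hence for $V_{\hat\g}(\ell,0)$. It satisfies (U1) because standard modules are unitary \cite[Theorem 11.7]{K}, and (U2) by (\ref{eF}). By Vandermonde inversion, the $a(n)$ and the scalars generate the whole image of $\hat\G[\mu_T]$, so $M$ is irreducible. The map from $\G$ to the algebra $\J$ of this quasi module preserves brackets and forms, so it is injective. It carries $\sigma$ to $R_{e^{2\pi i/T}}$. Hence the datum attached to $M$ is the given one.
\end{proof}

\begin{rem}
Infinite stabilizers occur already for $\g=\mathfrak{sl}_2$. The copy of $\mathfrak{sl}_2$ generated by $E_{0,1}$ and $E_{1,0}$, together with its shifts, generates $\mathfrak{sl}_\infty$. So the unitary highest weight modules for the sine algebra (\cite{KR}, \cite{LTW}), with $q\in S^1$ not a root of unity, give examples.
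\end{rem}

\section{Quasi modules for holomorphic vertex operator algebras}

In this section we prove Theorem \ref{thol}. Let $V$ be as in that theorem. Regularity \cite{DLM1} means here that every weak $V$-module is a direct sum of copies of $V$. Since $V$ is simple, we identify it with $Y_W(V)\subset U$.

As $V$ is isomorphic to its contragredient, it has a nondegenerate invariant bilinear form. For $N\ge1$, the pairing $(u,v)\mapsto u_{2N-1}v\in\C{\bf 1}$ is nondegenerate on $V_N$. Indeed, $V_N$ is the direct sum of the spaces $L(-1)^{N-k}Q_k$ for $1\le k\le N$, where $Q_k$ is the space of quasi-primary vectors of weight $k$. These spaces are orthogonal for the pairing, and on each of them it is a nonzero multiple of the invariant form on $Q_k$.

For $\alpha\in S^1$ and $v\in V_h$, set
$$v^\alpha=x^{-h}(R_\alpha v)[x]=\alpha^{-h}S_{1/\alpha}Y_W(v,x)\in U.$$
By (\ref{esub}), $v\mapsto v^\alpha$ is an isomorphism of $V$ onto a vertex subalgebra $V^\alpha$ of $U$.

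\begin{prop}\label{pdich}
For each $\alpha\in S^1$, either $V^\alpha$ commutes with $V$ in $U$, or $V^\alpha=V$ and $\omega^\alpha=\omega$.
\end{prop}

\begin{proof}
Write $V'=V^\alpha$ and $\omega'=\omega^\alpha$, and let $C$ and $C'$ be the commutants of $V$ and $V'$ in $U$. The space $U$ is a weak $V$-module, and $\Hom_V(V,U)=C$. By regularity, multiplication gives isomorphisms
$$U=V\otimes C=V'\otimes C',$$
where $V$ and $V'$ act on the first factors. By Proposition \ref{ppole} and (\ref{ediag}), for $u\in V_N$ and $y\in V'_n$ with $N,n\ge1$,
\begin{equation}\label{ebound}
u_jy=0\quad(j\ge N+n),\qquad u_{N+n-1}y\in\C1_W.
\end{equation}
Let $y_N\in V_N\otimes C$ be the nonzero component of $y$ with $N$ largest, and suppose that $N\ge n$. For $u\in V_N$ we have $u_{2N-1}y=u_{2N-1}y_N$. By (\ref{ebound}) and the nondegeneracy of the pairing, $N=n$ and $y_N\in V_n\otimes 1$. By skew symmetry, (\ref{ebound}) also holds with $V$ and $V'$ interchanged. Thus for $n\ge1$,
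\begin{equation}\label{etri}
V'_n\subset V_n\oplus(V_{<n}\otimes C),\qquad V_n\subset V'_n\oplus(V'_{<n}\otimes C').
\end{equation}

Since $V_1=0$, there are $e\in V_2$ and $e'\in V'_2$ with $\omega'-e\in C$ and $\omega-e'\in C'$. Then $\omega_1\omega'=2e$ and $\omega'_1\omega=2e'$. Also $\omega_2\omega'=L(1)e=0$, and $\omega_j\omega'\in\C1_W$ for $j\ge3$. Skew symmetry gives $\omega'_1\omega=\omega_1\omega'$. Hence
$$e=e'\in V\cap V',\qquad\omega'-e\in C,\qquad\omega-e\in C'.$$

Let $A$ be the kernel of $(\omega-e)_1$ on $V$. It contains $V\cap V'$, because $\omega-e\in C'$. On $V$ we have $e_1=\omega'_1$, so $v\in A\cap V_n$ satisfies $\omega'_1v=nv$. By (\ref{etri}), such a $v$ lies in $V'_n$. Thus $A=V\cap V'$. By symmetry, $A$ is also the kernel of $(\omega'-e)_1$ on $V'$.

It follows that $A$ is a vertex operator algebra of CFT type with conformal vector $e$. The operator $e_1=\omega'_1$ is semisimple on $V$, and it is self-adjoint since $L(1)e=0$. So the invariant form of $V$ is nondegenerate on $A$. A proper ideal of $A$ is graded and has no weight zero part, so it is orthogonal to $A$ by invariance. Hence $A$ is simple.

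The operator $(\omega'-e)_1$ kills $V$, and it acts on the first factor of $V'\otimes C'$. Therefore $V\subset A\otimes C'$. Since $V$ is an $A$-submodule and $A$ is simple, $V=A\otimes B$ with $B=V\cap C'$. Here $B$ is a vertex operator algebra with conformal vector $\omega-e$, and it commutes with $A$. By hypothesis, $A=\C{\bf 1}$ or $B=\C{\bf 1}$. In the first case $V\subset C'$. In the second case $V_n\subset V'_n$ for all $n$, so $V=V'$ by dimension, and $\omega=e=\omega'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thol}]
Let $\Gamma$ be the set of $\alpha\in S^1$ for which the second alternative of Proposition \ref{pdich} holds. It is a subgroup, and it acts on $V$ by the automorphisms $v\mapsto v^\alpha$. By (\ref{eadj}) and (\ref{ediag}), the terms with exponent $\alpha$ in $[u(m),v(n)]$ are given by the products $(u^\alpha)_jv$ for $j\ge0$. They vanish for $\alpha\notin\Gamma$. For $u=v=\omega$ and $\alpha\in\Gamma$ they do not vanish, since $\omega_1\omega=2\omega\neq0$. Hence $\Gamma$ is finite, say $\Gamma=\mu_T$, and the minimal polynomial of $W$ is $x^T-1$.

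Put $\zeta=e^{2\pi i/T}$ and $gv=v^\zeta$. Then $g^T=1$, and for $u,v\in V$,
$$(gv)(n)=\zeta^nv(n),\qquad(x_1^T-x_2^T)^k[Y_W(u,x_1),Y_W(v,x_2)]=0\quad(k\gg0).$$
By \cite{Li2}, the change of variable $x\mapsto x^T$ identifies the quasi modules with these two properties with the weak $g$-twisted $V$-modules. (The argument there uses only that $g^T=1$.) The algebra $V$ is $C_2$-cofinite, being regular \cite{Li4}. So an irreducible graded $g$-twisted module is unique up to isomorphism \cite{DLM2}. Finally, $T$ is determined by the minimal polynomial, and $g$ is determined by the first displayed formula.
\end{proof}

The moonshine vertex operator algebra $V^\natural$ of \cite{FLM} is regular and is its own only irreducible module (see \cite{DLM1}). It has $V^\natural_1=0$, and it is not a nontrivial tensor product because the Griess algebra is simple. Hence:

\begin{coro}
Every irreducible unitary quasi $V^\natural$-module has minimal polynomial $x^T-1$ for some $T$, and comes from the irreducible $g$-twisted $V^\natural$-module for a unique element $g$ of the Monster with $g^T=1$.
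\end{coro}

\end{document}
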